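# The price of knockoffs for an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke, Liu and Ma proved that one knockoff method matches the phase diagram of the Lasso path when the Gram matrix has identical $2\times2$ blocks. We prove a comparison that holds for every design and every selection method. Knockoffs have one unavoidable cost, an explicit sum of Gaussian tails. Apart from this cost, every method is matched by a knockoff statistic, uniformly in the coefficients, up to a logarithmic factor and an arbitrarily small change in the noise level. This determines the best phase diagram of the knockoff filter for all designs, in terms of the Bayes phase diagram. For block designs we give an explicit statistic that loses only a constant factor. Finally, a modified filter removes the unavoidable cost while keeping finite-sample control of the false discovery rate (FDR).

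## 1. Setting and previous results

Let $y=X\beta+\sigma e$, where $e\sim N(0,I_n)$, $n\ge 2p$ and $G=X^\top X\succ0$. The actual noise level is $1$. Levels $\sigma>1$ are used for comparison. Write $S=\{j:\beta_j\ne0\}$, and let $\bar\Phi$ be the standard normal upper tail.

A *selector* $\hat S\subset[p]$ is a function of $X^\top y$ and possibly of an independent random seed. The Hamming risk of any selection rule is
$$R_\sigma(\hat S,\beta)=\mathbb E_{\beta,\sigma}|\hat S\triangle S|.$$
A bar over a risk denotes its average under a prior.

**Knockoffs.** Fix $D=\operatorname{diag}(s)$ with $0\prec D\preceq2G$. Let $\tilde X$ satisfy $\tilde X^\top\tilde X=G$ and $X^\top\tilde X=G-D$. Put $A=G-D/2$. The vectors
$$\xi=\tfrac12(X+\tilde X)^\top y\sim N(A\beta,\sigma^2A),\qquad \eta=\tfrac12(X-\tilde X)^\top y\sim N(D\beta/2,\sigma^2D/2)$$
are independent, and $\xi+\eta=X^\top y$. We call $(\xi,|\eta|)$ the *masked data*.

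Swapping a variable with its knockoff flips the sign of $\eta_j$. The statistics with the sufficiency and antisymmetry properties of [2] are therefore those of the form
$$W_j=\operatorname{sgn}(\eta_j)\,w_j(\xi,|\eta|);$$
see [3, Proposition 1]. We call these *knockoff statistics*.

A *knockoff procedure* is any data-based rule that selects a subset of $\{j:W_j>0\}$. This includes fixed thresholds. It also includes the *knockoff+ filter*, which selects $\{j:W_j\ge t\}$ for the smallest nonzero $t\in\{|W_j|\}$ such that
$$1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\},$$
and selects nothing if there is no such $t$. For every $q\in(0,1)$ and every knockoff statistic, this filter has FDR at most $q$ [2].

**Phase diagrams.** In the rare/weak model of [1], the $\beta_j$ are independent. Each equals $\tau=\sqrt{2r\log p}$ with probability $\epsilon=p^{-\vartheta}$ and is zero otherwise, where $0<\vartheta<1$. For a sequence of risks $\mathcal R_p(\vartheta,r)$, put $f=\limsup_p\log_p\mathcal R_p$. The curves of almost full recovery and exact recovery are
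$$h_{\rm AFR}(\vartheta)=\inf\{r:f<1-\vartheta\},\qquad h_{\rm ER}(\vartheta)=\inf\{r:f<0\}.$$
Lower curves are better. For $G=I$ the optimal curves are $\vartheta$ and $h_0=(1+\sqrt{1-\vartheta})^2$.

**Previous results.** Ke, Liu and Ma [1] study the *$\rho$-block design*, in which $G$ is block diagonal with blocks $\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$. We take $p$ even for this design.

Their Theorem 5.4 shows that, at deterministic thresholds, conditional independence (CI) knockoffs with the Lasso-path statistic have the same risk as the Lasso path, up to a factor $p^{o(1)}$. The resulting curve satisfies
$$h_{\rm ER}\ge\max\Big\{h_0,\ \frac{2+2\sqrt{1-\rho^2}}{1-|\rho|}(1-\vartheta)\Big\},\tag{1}$$
with equality for $\rho\ge0$. With least-squares statistics, CI knockoffs give $h_0/(1-\rho^2)^2$, which is worse than least squares itself when $\rho\ne0$.

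Their Section 9 leaves open general designs and other ranking algorithms. It also asks whether optimal screening methods such as [7, 8] can be turned into FDR procedures with optimal power.

The other closest results are as follows.

- Li and Fithian [3] bound the power of all fixed-$X$ knockoff methods and identify designs where it tends to zero.
- Spector and Fithian [4] find a statistic that maximizes the expected number of discoveries up to $o(|S|)$, under a local dependence condition. They compare knockoff statistics with each other, and their error term does not resolve $h_{\rm ER}$.
- Guo, Lin and Liu [5] derive Bayes-optimal mirror statistics for data splitting and study them in the rare/weak model. Their FDR control is asymptotic.
- Ahn, Lin and Mei [6] give model-X procedures whose near-optimality for isotropic Gaussian designs is conjectural.

To my knowledge, no earlier result compares the best knockoff procedure with the best unrestricted selector for a general design.

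## 2. New results

Put $\mu_j=\beta_j\sqrt{s_j/2}$ and define the *sign floor*
$$F_\sigma(\beta)=\sum_{j\in S}\bar\Phi(|\mu_j|/\sigma).$$
Every knockoff procedure has risk at least $F_1(\beta)$. This follows readily from [3]; see Lemma 5. Our main result is the converse.

Call $s$ *balanced* if $A\succ0$ and $(A^{-1})_{jj}\le2/s_j$ for all $j$. Every design has balanced choices:

- Any $D\preceq G$ is balanced, because then $A\succeq D/2$.
- The maximum entropy choice [9] is balanced. It maximizes $\log\det D+\log\det(2G-D)$, and its first-order condition is $(A^{-1})_{jj}=2/s_j$.

We work in either of two settings, each with a parameter set $\Theta$ and a vector $\psi$ of sign guesses.

- **(I)** $s$ is balanced, $\Theta=\mathbb R^p$, and $\psi=\operatorname{sgn}(A^{-1}\xi)$.
- **(II)** $s$ is arbitrary, $\Theta=[0,\infty)^p$, and $\psi\equiv1$.

**Theorem 1 (every design and every selector).** For each $\sigma>1$ there is a constant $C_\sigma$, depending only on $\sigma$, with the following property. Take any design, setting (I) or (II), any selector $\hat S$, and any $\delta\in(0,1/e]$. Put
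$$\mathcal E(\beta)=32\log(1/\delta)\,\big\{R_\sigma(\hat S,\beta)+C_\sigma F_\sigma(\beta)\big\}+96p\delta .$$
There is a single knockoff statistic $W$ such that, for all $\beta\in\Theta$:

(a) $R_1(\{j:W_j>0\},\beta)\le\mathcal E(\beta)$.

(b) For every $q\in(0,1)$ with $q|S|\ge1$, the knockoff+ filter at level $q$ has risk at most $3\mathcal E(\beta)/q$.

There is no assumption on sparsity, signal strength, eigenvalues or the correlation pattern. Part (b) concerns the actual data-driven threshold.

For selectors with local structure there is an explicit statistic, and the noise level need not change.

**Theorem 2 (an explicit statistic).** Let $W_j^*(X^\top y)\ge0$ be scores. Suppose $W_j^*$ depends only on the coordinates in a set $N_j\ni j$ of size at most $m$, and each index lies in at most $m$ of these sets. In setting (I) or (II), define
$$W_j=\psi_j\operatorname{sgn}(\eta_j)\,W_j^*(v),\qquad v_k=\xi_k+\psi_k|\eta_k|.$$

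(a) For all $t\ge0$ and $\beta\in\Theta$,
$$R_1(\{W>t\},\beta)\le2^mR_1(\{W^*>t\},\beta)+(m+1)F_1(\beta).$$

(b) Consider the $\rho$-block design and the rare/weak model with $\epsilon\le1/2$. Use setting (I) with $s_j=1-|\rho|$. Suppose each score depends only on its own block and $W^*(-u)=W^*(u)$. Then for all $t\ge0$,
$$\bar R_1(\{W>t\})\le7\,\bar R_1(\{W^*>t\}).$$

The statistic guesses which member of each pair is the original variable, and then runs the original method on these guesses. Part (b) replaces the factor $p^{o(1)}$ in [1] by $7$. It covers least squares, thresholded Lasso and separable nonconvex penalties as well as the Lasso path. Part (a) covers arbitrary blocks of size at most $m$.

Let $h^{\rm Bayes}$, $h^{F}$ and $h^{\rm KF}$ be the phase curves of the Bayes risk, of $\bar F_1$, and of the smallest risk of a knockoff procedure.

**Theorem 3 (the optimal knockoff phase diagram).** Consider the rare/weak model.

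(a) For every sequence of designs and vectors $s$, each of the two curves satisfies
$$h^{\rm KF}=\max\{h^{\rm Bayes},h^F\}.$$
The knockoff+ filter attains these curves at any fixed level $q$. If $s$ is balanced, the same holds when the signals have random signs.

(b) Suppose $\lambda_{\min}(G)\to\lambda_*>0$, and for each $\kappa>0$ there are $p^{1-o(1)}$ eigenvalues below $\lambda_*+\kappa$. When $s$ is also optimized,
$$h^{\rm KF}_{\rm AFR}=h^{\rm Bayes}_{\rm AFR},\qquad h^{\rm KF}_{\rm ER}=\max\Big\{h^{\rm Bayes}_{\rm ER},\ \frac{1-\vartheta}{\lambda_*}\Big\}.$$
The choice $s_j=2\lambda_{\min}(G)$ is optimal.

(c) For the $\rho$-block design, the optimized curves are $h^{\rm KF}_{\rm AFR}=\vartheta$ and
$$h^{\rm KF}_{\rm ER}=\begin{cases}\max\Big\{h_0,\ \dfrac{2(1-\vartheta)}{1-\rho}\Big\},&\rho\ge0,\\[3mm] \max\Big\{h_0,\ \dfrac{1-\vartheta+\sqrt{(1-2\vartheta)_+}}{1-|\rho|}\Big\},&\rho<0.\end{cases}$$

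(d) Let $X$ be a standard Gaussian matrix with columns rescaled to unit length, and let $p/n\to\gamma\in(0,1/2]$. Almost surely the Bayes curves are $\vartheta$ and $h_0$, and the optimized knockoff curves are $\vartheta$ and
$$\max\{h_0,\ (1-\vartheta)/(1-\sqrt\gamma)^2\}.$$
Thus knockoffs attain the whole Bayes phase diagram if and only if $\lim n/p\ge4$.

The second entry of each maximum in (c) is at most $2(1-\vartheta)/(1-|\rho|)$. Hence the curve in (c) is strictly below the Lasso-path curve (1) wherever that curve exceeds $h_0$. For $\rho\ne0$ it is also strictly below $h_0/(1-\rho^2)^2$, because $h_0\ge4(1-\vartheta)$. For example, as $\vartheta\to0$ the exact recovery thresholds are:

| | CI knockoffs, Lasso [1] | CI knockoffs, least squares [1] | Theorem 3 |
|---|---|---|---|
| $\rho=1/2$ | 7.46 | 7.11 | 4 |
| $\rho=-1/2$ | 21.33 | 7.11 | 4 |

The sign floor is a cost of knockoff procedures. FDR control at a fixed level does not require it.

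**Theorem 4 (removing the floor).** Let $1<\sigma\le\sqrt2$, $q\in(0,1)$ and $\lambda=(1-\sigma^{-2})\lambda_{\min}(G)$. For every selector $\hat S$ there is an explicit randomized procedure $\hat S_q$ that calls $\hat S$ once and has FDR at most $q$ for all $\beta\in\mathbb R^p$. If $|S|\ge8/q$ and $\bar\Phi(\sqrt\lambda|\beta_j|)\le q/32$ for all $j\in S$, then
$$R_1(\hat S_q,\beta)\le\frac6qR_\sigma(\hat S,\beta)+|S|e^{-q|S|/48}.$$

In the rare/weak model with fixed $q$ and $\sigma$, these conditions hold with overwhelming probability whenever $\lambda_{\min}(G)\log p\to\infty$. Noise level $\sigma$ amounts to replacing $r$ by $r/\sigma^2$, and $\sigma$ can be arbitrarily close to $1$. So any selector with the optimal phase diagram yields an FDR procedure with that diagram. For such designs and fixed $q$, this answers the question in [1] about optimal screening methods.

## 3. Sign rules and the proof of Theorem 1

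A *sign rule* is any function $\psi(\xi,|\eta|)\in\{\pm1\}^p$. Its error is
$$\Gamma_\sigma(\psi,\beta)=\sum_{j\in S}\mathbb P_{\beta,\sigma}(\psi_j\ne\operatorname{sgn}\eta_j).$$
The view of a knockoff statistic as a sign guess together with a ranking comes from [3, 4].

**Lemma 5.** Every sign rule has $\Gamma_\sigma\ge F_\sigma$, and every knockoff procedure has $R_1\ge F_1$. In settings (I) and (II), for $\beta\in\Theta$ and $j\in S$,
$$\mathbb P_{\beta,\sigma}(\psi_j\ne\operatorname{sgn}\beta_j)\le\bar\Phi(|\mu_j|/\sigma),\tag{2}$$
and hence $\Gamma_\sigma\le2F_\sigma$.

*Proof.* Let $j\in S$. Given the masked data, the odds of $\operatorname{sgn}\eta_j=\operatorname{sgn}\beta_j$ are $\exp(2|\beta_j\eta_j|/\sigma^2)\ge1$. So no guess does better than $\operatorname{sgn}\beta_j$, which errs with probability $\bar\Phi(|\mu_j|/\sigma)$.

For a knockoff statistic, take $\psi_j=\operatorname{sgn}w_j$, with $\operatorname{sgn}0=1$. A wrong guess forces $W_j\le0$, so the signal is missed.

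Inequality (2) is trivial in (II). In (I) it follows from $(A^{-1}\xi)_j\sim N(\beta_j,\sigma^2(A^{-1})_{jj})$. A union bound gives the last claim. ∎

The next theorem is the core of the paper. It holds for every $s$.

**Theorem 6 (the cost of masking).** For each $\sigma>1$ there is $K=K(\sigma)\ge2$ with the following property. Let $\hat S$ be a selector, $\psi$ a sign rule, $\delta\in(0,1/e]$ and $L=\log(1/\delta)$. There is a set $\hat M$, determined by the masked data, such that for all $\beta\in\mathbb R^p$,
$$R_1(\hat M,\beta)\le32L\{R_\sigma(\hat S,\beta)+3K\,\Gamma_\sigma(\psi,\beta)\}+96p\delta.$$

*Proof of Theorem 1, given Theorem 6.* Set $W_j=1\{j\in\hat M\}\psi_j\operatorname{sgn}\eta_j$ and
$$N=|\hat M\triangle S|+\#\{j\in S:\psi_j\ne\operatorname{sgn}\eta_j\}.$$
By Theorem 6, Lemma 5 and $F_1\le F_\sigma$, we have $\mathbb EN\le\mathcal E(\beta)$ with $C_\sigma=7K$.

Let $P_\pm=\{j:W_j=\pm1\}$. Then $|P_+\triangle S|\le N$ and $|P_-|\le N$. This proves (a).

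The knockoff+ filter returns $P_+$ if $1+|P_-|\le q|P_+|$. Otherwise it returns the empty set, and its loss is
$$|S|\le|P_+|+N<(1+N)/q+N.$$
Since $q|S|\ge1$, this forces $N\ge1$, and so $|S|\le3N/q$. In both cases the loss is at most $3N/q$. ∎

## 4. Proof of Theorem 6

The sign of $\eta_j$ at a signal is usually predictable from $\psi$. At a null, observing the sign exposes the variable as null with probability $1/2$. This halves the size of a test, and a slight increase in signal strength buys the same factor. Conditional entropy lets us make this exchange one coordinate at a time, with errors that add up rather than multiply.

**Constants.** Put $t_1=\sigma^{-2}$, $t_2=(1+t_1)/2$ and $Q=\bar\Phi^{-1}$. Choose $\mu_*>0$ so that
$$\mu_*(\sqrt{t_2}-\sqrt{t_1})\ge1,\qquad \mathbb P\big(|N(\mu_*\sqrt{1-t_2},1)|>Q(1/8)\big)\ge3/4.$$
Let $K=1/\bar\Phi(\mu_*)$. Then
$$K\bar\Phi(|\mu|/\sigma)\ge1\quad\text{whenever }|\mu|\le\mu_*.\tag{3}$$

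In Steps 1–5, $\beta$ has an arbitrary finitely supported prior. Write $\bar R$ and $\bar\Gamma$ for the prior averages of $R_\sigma(\hat S,\beta)$ and $\Gamma_\sigma(\psi,\beta)$. Put
$$S_k=1\{k\in S\},\qquad d_k=K\,\mathbb E[S_k\bar\Phi(|\mu_k|/\sigma)].$$
Lemma 5 gives $\sum_kd_k\le K\bar\Gamma$.

Entropies are in nats. The binary entropy satisfies $H_2(x)\le xL+\log(1+\delta)$, because the right side is the cross-entropy against Bernoulli$(\delta/(1+\delta))$. By subadditivity, every random set $J\subset[p]$ satisfies
$$H(J)\le L\,\mathbb E|J|+p\delta.\tag{4}$$

**A coupling.** Let $B_1,\dots,B_p$ be independent standard Brownian motions, independent of $(\beta,\xi)$. Put $Z_j(t)=t\mu_j+B_j(t)$, and realize the data at noise level $1$ as $\eta_j=\sqrt{s_j/2}\,Z_j(1)$.

With an independent $g\sim N(0,I_p)$, define
$$\xi^\circ=\xi+\sqrt{\sigma^2-1}\,A^{1/2}g,\qquad \eta_j^\circ=\sigma^2\sqrt{s_j/2}\,Z_j(t_1).$$
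Given $\beta$, the pair $(\xi^\circ,\eta^\circ)$ has the law of $(\xi,\eta)$ at noise level $\sigma$. Also define
$$U_j=\frac{|Z_j(t_1)|}{\sqrt{t_1}},\qquad V_j=\frac{|Z_j(t_2)|}{\sqrt{t_2}},\qquad T_j=1\Big\{\frac{|Z_j(1)-Z_j(t_2)|}{\sqrt{1-t_2}}>Q(1/8)\Big\}.$$

The bridges $Z_j(t)-tZ_j(1)$ are independent, symmetric, and independent of $(\beta,\xi,\eta)$. The triple $(U_j,V_j,T_j)$ is unchanged when $Z_j$ is replaced by $-Z_j$. Hence $(\xi^\circ,U,V,T)$ can be simulated from the masked data without knowing $\beta$.

**Step 1: the unmasked data leave little entropy.** Apply $\hat S$ to $\xi^\circ+\eta^\circ$. The result, together with its symmetric difference from $S$, determines $S$. Conditioning on the independent seed does not change conditional entropy. So (4) gives
$$H(S\mid\xi^\circ,\eta^\circ)\le L\bar R+p\delta.$$

**Step 2: remove the wrong guesses.** Let $\psi^\circ=\psi(\xi^\circ,|\eta^\circ|)$, which is a function of $(\xi^\circ,U)$. Define
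$$J=\{j\in S:\psi_j^\circ\ne\operatorname{sgn}\eta_j^\circ\},\qquad \omega_j=\begin{cases}1,&j\in S,\\ \psi_j^\circ\operatorname{sgn}\eta_j^\circ,&j\notin S.\end{cases}$$
Then $\mathbb E|J|=\bar\Gamma$, and $(\xi^\circ,U,\omega,J)$ determines $\eta^\circ$. Therefore
$$H(S\mid\xi^\circ,U,\omega)\le H(J)+H(S\mid\xi^\circ,\eta^\circ)\le L(\bar R+\bar\Gamma)+2p\delta.\tag{5}$$

For a null $j$, reflecting $Z_j$ preserves the joint law, fixes $(\xi^\circ,U,V)$, and flips only $\omega_j$. So, given $(\beta,\xi^\circ,U,V)$, the null $\omega_j$ are independent uniform signs.

It follows that, given $\beta$, the variables $\xi^\circ$, $(U_1,V_1),\dots,(U_p,V_p)$, $\omega_1,\dots,\omega_p$ are mutually independent. The law of $(U_j,V_j)$ depends only on $\mu_j$, and the law of $\omega_j$ depends only on $S_j$.

**Step 3: compare tests in one coordinate.** We drop the index. Let $\phi(U,\omega)\in[0,1]$ be a test, and put
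$$\alpha=\min\{\mathbb E_0\phi,\,1/2\},\qquad \tilde\phi=1\{V>Q(\alpha/2)\}.$$
We claim that
$$\mathbb E_0\tilde\phi\le\mathbb E_0\phi,\qquad \mathbb E_\mu\tilde\phi\ge\mathbb E_\mu\phi-K\bar\Phi(|\mu|/\sigma)\quad\text{for all }\mu\ne0.\tag{6}$$
The first inequality is immediate. For $|\mu|\le\mu_*$ the second follows from (3).

Let $|\mu|>\mu_*$. Consider the test $x\mapsto\phi(x,1)1\{x>0\}$ on the real line. Its size under $N(0,1)$ is $\frac12\mathbb E_0\phi(U,1)\le\alpha$. Its power under $N(|\mu|\sqrt{t_1},1)$ is at least $\mathbb E_\mu\phi-\bar\Phi(|\mu|/\sigma)$. The Neyman–Pearson lemma gives
$$\mathbb E_\mu\phi\le\bar\Phi\big(Q(\alpha)-|\mu|\sqrt{t_1}\big)+\bar\Phi(|\mu|/\sigma).$$

By log-concavity, $\bar\Phi(x+1)/\bar\Phi(x)\le\bar\Phi(1)/\bar\Phi(0)<1/2$ for $x\ge0$. Hence $Q(\alpha/2)\le Q(\alpha)+1$, and
$$\mathbb E_\mu\tilde\phi\ge\bar\Phi\big(Q(\alpha)+1-|\mu|\sqrt{t_2}\big)\ge\bar\Phi\big(Q(\alpha)-|\mu|\sqrt{t_1}\big).$$
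This proves (6). The case $\alpha=0$ is included, with $Q(0)=\infty$.

**Step 4: exchange each $\omega_k$ for $V_k$.** Put
$$\mathcal F_k=(\xi^\circ,U,V_{\le k},\omega_{>k}),\qquad \mathcal G_k=(\xi^\circ,U_{-k},V_{<k},\omega_{>k}).$$
Given $S_k$, the bit $\omega_k$ is independent of $(S,\mathcal G_k,U_k)$. The chain rule therefore gives
$$H(S\mid\mathcal F_{k-1})=H(S_k\mid\mathcal G_k,U_k,\omega_k)+H(S\mid S_k,\mathcal G_k,U_k).$$
Since conditioning reduces entropy, we also have
$$H(S\mid\mathcal F_k)\le H(S_k\mid\mathcal G_k,V_k)+H(S\mid S_k,\mathcal G_k,U_k).$$
Subtracting,
$$H(S\mid\mathcal F_k)-H(S\mid\mathcal F_{k-1})\le H(S_k\mid\mathcal G_k,V_k)-H(S_k\mid\mathcal G_k,U_k,\omega_k).\tag{7}$$

For data $\mathcal A$ and $c\in(0,1)$, let $\pi=\mathbb P(S_k=1\mid\mathcal A)$ and
$$\ell_c(\mathcal A)=\min_{\phi(\mathcal A)}\mathbb E\big[(1-c)S_k(1-\phi)+c(1-S_k)\phi\big]=\mathbb E\min\{(1-c)\pi,\ c(1-\pi)\}.$$
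Splitting the integral below at $c=\pi$ gives the classical identity (see [10])
$$H(S_k\mid\mathcal A)=\int_0^1\frac{\ell_c(\mathcal A)}{c(1-c)}\,dc.$$

Given $\beta$, the triple $(U_k,V_k,\omega_k)$ is independent of $\mathcal G_k$. Apply (6) to the optimal test, separately for each value of $\mathcal G_k$. This yields
$$\ell_c(\mathcal G_k,V_k)\le\ell_c(\mathcal G_k,U_k,\omega_k)+(1-c)d_k.$$
We also have $0\le\ell_c\le c$. With $c_0=\delta/(1+\delta)$, the right side of (7) is thus at most
$$\int_0^{c_0}\frac{dc}{1-c}+d_k\int_{c_0}^1\frac{dc}c=\log(1+\delta)+d_k\log\frac{1+\delta}\delta\le\delta+2Ld_k.$$
Summing over $k$ and using (5), we obtain
$$H(S\mid\xi^\circ,U,V)\le L\bar R+(1+2K)L\bar\Gamma+3p\delta.\tag{8}$$

**Step 5: from entropy to Hamming risk.** We use $T$ as an extra observation, in the spirit of the information–estimation identity of [11]. Put
$$\mathcal H_k=(\xi^\circ,U,V,T_{<k}),\qquad \pi_k=\mathbb P(S_k=1\mid\mathcal H_k),\qquad \nu_k=\mathbb P(0<|\mu_k|<\mu_*\mid\mathcal H_k).$$
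By (3), $\mathbb E\nu_k\le d_k$.

Given $\beta$, the bit $T_k$ is independent of $\mathcal H_k$. Its success probability is $1/4$ if $\mu_k=0$, is always at least $1/4$, and is at least $3/4$ if $|\mu_k|\ge\mu_*$.

Condition on a value of $\mathcal H_k$ with $0<\pi_k<1$. If $\nu_k\le\pi_k/2$, the success probability of $T_k$ given $S_k=1$ is at least $1/2$. By Pinsker's inequality, the mutual information between $S_k$ and $T_k$ is then at least
$$2\pi_k(1-\pi_k)(1/4)^2\ge\min\{\pi_k,1-\pi_k\}/16.$$
Otherwise $\min\{\pi_k,1-\pi_k\}\le2\nu_k$. Taking expectations,
$$\mathbb E\min\{\pi_k,1-\pi_k\}\le16\,I(S_k;T_k\mid\mathcal H_k)+2d_k.$$
By the chain rule,
$$\sum_kI(S_k;T_k\mid\mathcal H_k)\le I(S;T\mid\xi^\circ,U,V)\le H(S\mid\xi^\circ,U,V).$$

Each $\mathcal H_k$ can be simulated from the masked data. So the Bayes Hamming risk given the masked data is at most $\sum_k\mathbb E\min\{\pi_k,1-\pi_k\}$. By (8), this is at most
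$$16L\bar R+(16+34K)L\bar\Gamma+48p\delta.$$
Since $K\ge2$, this is at most the prior average of
$$b(\beta)=16L\{R_\sigma(\hat S,\beta)+3K\Gamma_\sigma(\psi,\beta)\}+48p\delta.$$

**Step 6: one rule for all $\beta$.** Let $P_\beta$ be the law of the masked data. Since $A\beta$ lies in the range of $A$, we have $P_\beta\ll P_0$.

The set $\mathcal D$ of $[0,1]^p$-valued functions of the masked data is convex and weak-* compact in $L^\infty(P_0)^p$. For each $\beta$, the risk
$$\varrho(\phi,\beta)=\sum_k\mathbb E_\beta|\phi_k-S_k|$$
is affine and weak-* continuous on $\mathcal D$.

For a finite set $\Theta_0\subset\mathbb R^p$, the minimax theorem and Step 5 give
$$\min_{\phi\in\mathcal D}\max_{\beta\in\Theta_0}\{\varrho(\phi,\beta)-b(\beta)\}=\max_{\text{priors on }\Theta_0}\ \min_{\phi\in\mathcal D}\mathbb E\{\varrho(\phi,\beta)-b(\beta)\}\le0.$$
So the closed sets $\{\phi:\varrho(\phi,\beta)\le b(\beta)\}$ have the finite intersection property. By compactness, some $\phi$ lies in all of them.

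The set $\hat M=\{k:\phi_k>1/2\}$ has risk at most $2\varrho(\phi,\beta)\le2b(\beta)$ for every $\beta$. ∎

## 5. Proof of Theorem 2

**(a)** The vectors $\psi$ and $v$ are functions of the masked data, so $W$ is a knockoff statistic.

Let $E_j$ be the event that $\psi_k\beta_k<0$ for some $k\in N_j$. It depends only on $\xi$, and (2) gives $\sum_j\mathbb P(E_j)\le mF_1(\beta)$.

Condition on $\xi$ outside $E_j$. For $k\in N_j$, let $f_k$ be the density of $\eta_k$. Since $\psi_k\beta_k\ge0$, the density of $\psi_k|\eta_k|$ satisfies
$$\big(f_k(x)+f_k(-x)\big)1\{\psi_kx>0\}\le2f_k(x).$$
The coordinates are independent. So the conditional law of $v_{N_j}$ is at most $2^m$ times the conditional law of $(X^\top y)_{N_j}$.

Outside $E_j$, an error at $j$ requires one of two events. Either $1\{W_j^*(v)>t\}\ne1\{j\in S\}$, or $j\in S$ and $\operatorname{sgn}\eta_j\ne\operatorname{sgn}\beta_j$. Summed over $j$, these contribute at most $2^mR_1(\{W^*>t\},\beta)$ and $F_1(\beta)$, respectively.

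**(b)** Here $D\preceq G$, so $s$ is balanced. Also
$$\bar F_1=p\epsilon\,\bar\Phi(\mu),\qquad \mu=\tau\sqrt{(1-|\rho|)/2}.$$
By (a) with $m=2$, it suffices to prove $\bar R_1(\{W^*>t\})\ge\bar F_1$.

Within a block, the configurations $(\tau,0)$ and $(0,\tau)$ each have probability $\epsilon(1-\epsilon)$. The scores are even, so their laws under $(0,\tau)$ and $(0,-\tau)$ agree. One of these two configurations is at distance $\tau\sqrt{2(1-|\rho|)}=2\mu$ from $(\tau,0)$ in the norm defined by $G$.

By the Neyman–Pearson lemma, the two error probabilities for each coordinate sum to at least $2\bar\Phi(\mu)$. Hence
$$\bar R_1(\{W^*>t\})\ge2p\epsilon(1-\epsilon)\bar\Phi(\mu)\ge\bar F_1.\qquad∎$$

## 6. Proof of Theorem 3

**(a)** Let $\mathcal B_p(r)$ be the Bayes risk, and let
$$\mathcal S_p(r)=\bar F_1=p^{-\vartheta}\sum_j\bar\Phi\big(\sqrt{rs_j\log p}\big).$$
Both are nonincreasing in $r$. For $\mathcal B_p$ this holds because one can add noise. By Lemma 5, every knockoff procedure has risk at least $\max\{\mathcal B_p(r),\mathcal S_p(r)\}$. This gives the lower bound.

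Conversely, apply Theorem 1 with $\delta=p^{-2}$ to the Bayes selector at noise level $\sigma$. Use setting (II), or setting (I) for random signs. The event $|S|<1/q$ has probability smaller than any power of $p$, and the loss is at most $p$. So the knockoff+ filter has risk
$$O(\log p)\big\{\mathcal B_p(r/\sigma^2)+\mathcal S_p(r/\sigma^2)\big\}+O(1/p).$$
If $r>\max\{h^{\rm Bayes},h^F\}$, choose $\sigma>1$ so that $r/\sigma^2$ still exceeds this maximum. The risk then has the required exponent.

**(b)** Since $D/2\preceq G$, Weyl's inequality shows that the $k$th smallest $s_j/2$ is at most the $k$th smallest eigenvalue of $G$. Hence, for every $\kappa>0$ and uniformly in $s$,
$$\mathcal S_p(r)\ge p^{1-\vartheta-r(\lambda_*+\kappa)+o(1)}.$$
The choice $s_j=2\lambda_{\min}(G)$ gives $\mathcal S_p(r)=p^{1-\vartheta-r\lambda_*+o(1)}$. For this choice, $h^F_{\rm AFR}=0$ and $h^F_{\rm ER}=(1-\vartheta)/\lambda_*$. Now apply (a).

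**(c)** We use the standard pairwise calculation for rare/weak models, as in [7]. Take two Gaussian densities with identity covariance and means at distance $\sqrt{2d\log p}$. Give them weights $p^{-a+o(1)}$ and $p^{-a'+o(1)}$.

Project on the line through the means and apply Laplace's method. The minimum of the two weighted densities has integral $p^{-\Psi+o(1)}$, where
$$\Psi(a,a',d)=\min_{0\le t\le1}\max\{a+t^2d,\ a'+(1-t)^2d\}.$$
Directly from this formula,
$$\Psi>c\iff\max\{a,a'\}>c\quad\text{or}\quad\sqrt d>\sqrt{c-a}+\sqrt{c-a'}.\tag{9}$$

The Bayes error at a coordinate is the integral of the minimum of two sums of such weighted densities. It lies between the largest pairwise integral and the sum of the pairwise integrals. For the first coordinate of a block, the pairs are:

| Null | Non-null | $(a,a',d)$ |
|---|---|---|
| $(0,0)$ | $(\tau,0)$ | $(0,\vartheta,r)$ |
| $(0,\tau)$ | $(\tau,0)$ | $(\vartheta,\vartheta,2(1-\rho)r)$ |
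| $(0,0)$ | $(\tau,\tau)$ | $(0,2\vartheta,2(1+\rho)r)$ |
| $(0,\tau)$ | $(\tau,\tau)$ | $(\vartheta,2\vartheta,r)$ |

Thus $\mathcal B_p=p^{1-\min\Psi+o(1)}$. The last row always has larger $\Psi$ than the first. Taking $c=\vartheta$ in (9) gives $h^{\rm Bayes}_{\rm AFR}=\vartheta$. Taking $c=1$ gives
$$h^{\rm Bayes}_{\rm ER}=\max\Big\{h_0,\ \frac{2(1-\vartheta)}{1-\rho},\ \frac{1-\vartheta+\sqrt{1-2\vartheta}}{1+\rho}\Big\},$$
where the third term is present only for $\vartheta\le1/2$.

The third term is at most $h_0$ if $\rho\ge0$, and the second is at most $h_0$ if $\rho<0$. Part (b) with $\lambda_*=1-|\rho|$ gives the stated formula.

**(d)** Almost surely, $\max_{j\ne k}|G_{jk}|\to0$, and the extreme eigenvalues of $G$ tend to $(1\pm\sqrt\gamma)^2$. The empirical spectrum converges to the Marchenko–Pastur law, whose support is the interval between these limits. These facts follow from Gaussian concentration and [12], since the unnormalized column norms are uniformly $\sqrt n(1+o(1))$.

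Fix such a sequence of designs. Part (b) applies with $\lambda_*=(1-\sqrt\gamma)^2$, so it remains to find the Bayes curves.

Revealing $\beta_{-j}$ reduces the test at coordinate $j$ to the first row of the table. So the Bayes curves are at least $\vartheta$ and $h_0$.

For the upper bound, write
$$x_j^\top y-\epsilon\tau\sum_{k\ne j}G_{jk}=\beta_j+x_j^\top e+\tau I_j,\qquad I_j=\sum_{k\ne j}G_{jk}(S_k-\epsilon).$$
We have $\mathbb Ee^{a(S_k-\epsilon)}\le\exp(\epsilon a^2e^{|a|})$ for all real $a$. Hence, for each fixed $C>0$,
$$\log\mathbb Ee^{\pm C(\log p)I_j}\le p^{-\vartheta}(C\log p)^2\,\|G\|^2\,p^{C\max_{k\ne j}|G_{jk}|}\to0,$$
uniformly in $j$. By Markov's inequality, for every $\kappa>0$ the probability that $\max_j|I_j|>\kappa$ is smaller than any power of $p$.

Thresholding the displayed statistic at $\sqrt{2u\log p}$ therefore has risk at most
$$p^{1-(\sqrt u-\kappa\sqrt r)_+^2}+p^{1-\vartheta-((1-\kappa)\sqrt r-\sqrt u)_+^2}+O(1/p).$$
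If $r>\vartheta$, take $u$ just above $\vartheta$. If $r>h_0$, take $u$ just above $1$. With $\kappa$ small, this shows that the Bayes curves equal $\vartheta$ and $h_0$.

Finally, $\sup_\vartheta(1-\vartheta)/h_0=1/4$. So the knockoff and Bayes diagrams agree for all $\vartheta$ exactly when $(1-\sqrt\gamma)^2\ge1/4$, that is, when $\gamma\le1/4$. ∎

## 7. Proof of Theorem 4

The construction combines Gaussian splitting of the data [3, 13] with the non-selective SeqStep+ rule of [2]. Signs are used to certify the selected set as a whole, so a wrong sign no longer costs a discovery.

Take $s_j=2\lambda$. Then $A=G-\lambda I\succeq\sigma^{-2}G$. Since $\sigma^2\le2$,
$$A^{-1}\preceq\sigma^2G^{-1}\preceq\lambda^{-1}I.$$
By adding independent Gaussian noise to $A^{-1}\xi$, we can therefore form
$$b\sim N(\beta,\sigma^2G^{-1}),\qquad b'\sim N(\beta,\lambda^{-1}I),$$
with $(b,b')$ independent of $\eta$.

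Let $\hat M=\hat S(Gb)$ and $Y_j=1\{\operatorname{sgn}b'_j\ne\operatorname{sgn}\eta_j\}$. Define
$$\hat S_q=\begin{cases}\hat M,&\text{if }2\big(1+\sum_{j\in\hat M}Y_j\big)\le q|\hat M|,\\ \emptyset,&\text{otherwise.}\end{cases}$$

**FDR.** Condition on $(\hat M,b')$, and put $n_0=|\hat M\setminus S|$. The sum $Y=\sum_{j\in\hat M\setminus S}Y_j$ is Binomial$(n_0,1/2)$, so $\mathbb E[1/(1+Y)]\le2/(n_0+1)$. The false discovery proportion is at most $qn_0/(2(1+Y))$. Its expectation is therefore at most $q$.

**Risk.** Put $k=|S|$ and $N=|\hat M\triangle S|$. The vector $Gb$ has the law of $X^\top y$ at noise level $\sigma$, so $\mathbb EN=R_\sigma(\hat S,\beta)$.

The variables $Y_j$, $j\in S$, are independent with means at most $2\bar\Phi(\sqrt\lambda|\beta_j|)\le q/16$. By Chernoff's bound, $\sum_{j\in S}Y_j\le qk/8$ except on an event of probability at most $e^{-qk/48}$.

Outside that event, suppose the test defining $\hat S_q$ fails. Since $qk\ge8$,
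$$q(k-N)\le q|\hat M|<2(1+N+qk/8)\le2N+qk/2.$$
So the loss, which equals $k$, is less than $6N/q$. Whenever the test passes, the loss is $N$. Taking expectations proves the bound. ∎

## 8. Scope

The uniform statistic in Theorem 1 comes from a minimax argument, and no efficient algorithm for it is claimed. For a given prior, as in Theorem 3, one can take $\hat M$ to be the variables whose posterior inclusion probability given the masked data exceeds $1/2$. This rule uses $(\vartheta,r)$ for its power but not for FDR control. Theorems 2 and 4 are constructive.

Parts (b)–(d) of Theorem 3 use the positive signals of the model in [1]. Theorems 1 and 2(a) in setting (I), and Theorems 4 and 6, allow arbitrary signs. The lower bounds concern knockoffs constructed without looking at $y$, so they do not cover response-guided constructions such as [14].
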